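# Transcendental distortion exponents in wreath products and free metabelian groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Davis and Olshanskii proved that if $A$ is a finitely generated abelian group, then every finitely generated subgroup of $A\wr\mathbb Z$ has distortion $n^k$ for some integer $k$. We determine all the groups $A\wr\mathbb Z^d$, and all the free metabelian groups, with this property. From rank three on it fails strongly: there are subgroups with distortion exactly $n^\alpha$, where $\alpha$ is transcendental. As the rank varies, every rational number $\alpha\ge1$ also occurs. The transcendental exponents come from the Frobenius endomorphism, even when the ambient group is torsion-free, and they are computed by finite automata.

## 1. Introduction

Distortion, in the sense of Gromov [Gr], compares the word metric of a subgroup with that of the ambient group. If $H\le G$ are finitely generated groups, one sets
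$$\Delta_H^G(n):=\max\{|h|_H : h\in H,\ |h|_G\le n\}.$$
For nondecreasing functions we write $F\preceq F'$ if $F(n)\le CF'(Cn)+Cn$ for some positive integer $C$, and $F\simeq F'$ if $F\preceq F'\preceq F$. The class of $\Delta_H^G$ does not depend on the generating sets. We call $H$ *undistorted* if $\Delta_H^G\simeq n$.

Distortion can be very irregular in solvable groups of derived length three [OO]. In smaller classes it is much more constrained. Osin [Os] showed that in a nilpotent group it is always of the form $n^\alpha$ with $\alpha$ rational. For wreath products, the basic result is the following [DO].

**Theorem 1.1 (Davis–Olshanskii).** *Let $A$ be a finitely generated abelian group. Every finitely generated subgroup of $A\wr\mathbb Z$ has distortion $\simeq n^k$ for some integer $k\ge1$. If $A$ is finite, then $k=1$.*

This leaves the problem of whether distortion is still given by integer powers, or at least by rational powers, in $A\wr\mathbb Z^d$ and in the closely related free metabelian group $M_d$ of rank $d$. To our knowledge this has remained open. The aim of this paper is to settle it.

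Here is the simplest example. Let $x,y,z$ be a basis of $\mathbb Z^3$, and let $t$ generate the lamp at the origin in $\mathbb Z\wr\mathbb Z^3$. We will see that the subgroup
$$\langle\, x,\ y,\ z,\ t^2,\ t\cdot xtx^{-1}\cdot yty^{-1}\,\rangle \tag{1.1}$$
has distortion $n^{\log_2 6}$. The elements responsible consist of three vertical segments of lit lamps. To write one of them in the generators (1.1), one must fill a prism whose base is Pascal's triangle modulo $2$.

Throughout the paper $p$ is a prime, and we set
$$\alpha_p:=\log_p\frac{p(p+1)}2 .$$
This number is transcendental.

**Theorem 1.2.** *Let $A$ be a finitely generated abelian group with a quotient of order $p$. Let $G_d$ denote either $A\wr\mathbb Z^d$ or $M_d$.*

*(i) For every $d\ge3$, the group $G_d$ has a finitely generated subgroup with distortion $\simeq n^{1+\alpha_p}$.*

*(ii) For every rational $\rho\ge1$ and all sufficiently large $d$, the group $G_d$ has finitely generated subgroups with distortion $\simeq n^{\rho}$ and $\simeq n^{\rho+\alpha_p}$.*

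These are instances of a general formula. Let $|f|$ denote the number of nonzero terms of a Laurent polynomial $f$. For nonzero $f\in\mathbb F_p[x_1,\dots,x_m]$ there are an algebraic integer $\lambda(f)\ge1$ and an integer $\kappa(f)\ge0$ such that
$$\bigl|f^{\,p^k-1}\bigr|\asymp k^{\kappa(f)}\lambda(f)^k\qquad(k\ge1), \tag{1.2}$$
where $\asymp$ means equality up to bounded factors. Both numbers can be read off a finite automaton (Proposition 3.3). The main theorem is the following.

**Theorem 1.3.** *Keep the notation of Theorem 1.2. Let $m\ge0$, let $f\in\mathbb F_p[x_1,\dots,x_m]$ be nonzero, and let $a\ge b\ge1$ be integers. If $d\ge\max(m+a,2)$, then $G_d$ has a finitely generated subgroup $H$ with*
$$\Delta_H^{G_d}(n)\simeq n^{a/b+\log_p\lambda(f)}\,(\log n)^{\kappa(f)} .$$

Some comments are in order.

- There is no restriction on $p$ for $\mathbb Z\wr\mathbb Z^3$ or $M_3$. Since $\alpha_p<2$ and $\alpha_p\to2$, each of these two groups has infinitely many transcendental distortion exponents.

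- Transcendental exponents are familiar from the snowflake groups of Brady and Bridson [BB], which are built for that purpose. Here the ambient groups are standard metabelian groups. Riley [Ri] found exponential distortion in wreath products over certain nonabelian groups, by a different mechanism.

- The lower bound uses the sparse multiples $f^{p^k}$ of $f$, which also underlie Ledrappier's example in ergodic theory [Le]. The point is that Frobenius gives a matching upper bound, valid for every multiple of $f$ (Lemma 4.2).

A separate study of rank two completes the answer.

**Theorem 1.4.** *Let $A\neq0$ be a finitely generated abelian group and let $d\ge1$. The following are equivalent.*

*(i) Every finitely generated subgroup of $A\wr\mathbb Z^d$ has distortion $\simeq n^k$ for some integer $k$.*

*(ii) Either $d=1$, or $d=2$ and $A$ is finite.*

*If $d=2$ and $A$ is finite, every distortion function is $\simeq n$ or $\simeq n^2$. The group $M_d$ has property (i) only for $d=1$.*

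In Section 2 we deduce Theorem 1.2 from Theorem 1.3. Section 3 contains background on word lengths and Cartier operators. Theorem 1.3 is proved in Section 4 and Theorem 1.4 in Section 5. Section 6 lists some remaining questions.

## 2. Rational and transcendental exponents

**Lemma 2.1.** *For $f=1+x_1+x_2$ one has $\lambda(f)=p(p+1)/2$ and $\kappa(f)=0$. The number $\alpha_p$ is transcendental.*

*Proof.* The multinomial coefficients of order $p-1$ are prime to $p$. Hence $f^{p-1}$ has $p(p+1)/2$ terms, each of degree less than $p$ in each variable. By uniqueness of base $p$ expansions, no two monomials coincide when we expand
$$f^{\,p^k-1}=\prod_{i=0}^{k-1}f^{\,p-1}\bigl(x_1^{p^i},x_2^{p^i}\bigr).$$
This proves the first assertion. The integer $p(p+1)/2$ is not a power of $p$, so $\alpha_p$ is irrational. Since $p^{\alpha_p}$ is algebraic, $\alpha_p$ is transcendental by the Gelfond–Schneider theorem. ∎

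*Proof of Theorem 1.2.* For (i), apply Theorem 1.3 with $f=1+x_1+x_2$ and $a=b=1$. For (ii), write $\rho=a/b$. Apply Theorem 1.3 first with $m=0$ and $f=1$, and then with $f=1+x_1+x_2$. ∎

## 3. Background on word lengths and Cartier operators

The letter $C$ denotes a positive constant that may change from line to line. It depends only on the groups, modules and generators under discussion.

### 3.1. Word lengths

Let $R:=\mathbb Z[\mathbb Z^d]$, viewed as a ring of Laurent polynomials. We regard $\mathbb Z^d$ as a graph in the usual way. Let $E$ be a finitely generated abelian group with a fixed word norm. Write $E[\mathbb Z^d]$ for the $R$-module of finitely supported maps $\mathbb Z^d\to E$. For $v\in E[\mathbb Z^d]$ we use the following notation.

- $|v|$ is the cardinality of the support of $v$.
- $\|v\|$ is the sum of the norms of the values of $v$.
- $\tau(v)$ is the least cardinality of a connected subset of $\mathbb Z^d$ containing $0$ and $\operatorname{supp}v$.
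- $\ell(v):=\|v\|+\tau(v)$.

This applies in particular to $R^s=\mathbb Z^s[\mathbb Z^d]$. A submodule $N\subseteq E[\mathbb Z^d]$ has a finite generating set $w_1,\dots,w_s$, because $R$ is Noetherian. We set
$$\ell_N(v):=\min\Bigl\{\ell(P):P\in R^s,\ \sum_jP_jw_j=v\Bigr\},\qquad \delta_N(n):=\max\{\ell_N(v):v\in N,\ \ell(v)\le n\}.$$

The next lemma is the usual travelling salesman description of length in a wreath product (compare [Pa]).

**Lemma 3.1.** *Let $\Gamma$ be $\mathbb Z^d$ or $M_d$, acting on $N$ through $\mathbb Z^d$. Generate $N\rtimes\Gamma$ by the $w_j$ and the standard generators of $\Gamma$. If $(v,\gamma)$ has length $n$, then*
$$\ell_N(v)\le n+1,\qquad |\gamma|_\Gamma\le n,\qquad n\le2\ell_N(v)+|\gamma|_\Gamma .$$
*Consequently $N\rtimes\Gamma$ has distortion $\simeq\delta_N$ in $E[\mathbb Z^d]\rtimes\Gamma$.*

*Proof.* The letters from $\Gamma$ in a word trace a path from $0$ in $\mathbb Z^d$. A letter $w_j^{\pm1}$ read at position $u$ contributes $\pm x^uw_j$ to $v$. This gives the first two inequalities.

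For the third, choose $P$ realizing $\ell_N(v)$, and a tree with $\tau(P)$ vertices containing $0$ and $\operatorname{supp}P$. A depth-first tour of the tree spells a freely trivial word of length less than $2\tau(P)$. Insert $\prod_jw_j^{P_j(u)}$ at the first visit to each vertex $u$, and append a shortest word for $\gamma$. The result represents $(v,\gamma)$.

For the module $E[\mathbb Z^d]$ itself, generated by the generators of $E$, the function $\ell_N$ is $\ell$. The last assertion follows. ∎

**Proposition 3.2.** *Let $N$ be a submodule of $A^r[\mathbb Z^d]$. Then $A\wr\mathbb Z^d$ has a finitely generated subgroup with distortion $\simeq\delta_N$. If $A=\mathbb Z$ and $d\ge2$, then so does $M_d$.*

*Proof.* Subgroups of finite index are undistorted. Also, $\delta_N$ is unchanged if we enlarge $r$ by adding zero coordinates. By Lemma 3.1 it therefore suffices to find a subgroup of finite index isomorphic to $A^{r'}[\mathbb Z^d]\rtimes\Gamma$ with $r'\ge r$.

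In $A\wr\mathbb Z^d$, take the preimage of a sublattice of index $r$.

Now write $M_d=F/F''$ with $F$ free of rank $d$. Let $F_1\le F$ be the preimage of a sublattice $L\le\mathbb Z^d$ of index $r+1$. It is free of rank $d+r'$, where $r'=r(d-1)\ge r$, and the kernel of $F_1\to L$ is $F'$. Every basis of the abelianization of $F_1$ lifts to a free basis. So $F_1$ has a free basis $s_1,\dots,s_d,t_1,\dots,t_{r'}$ such that the $s_i$ map to a basis of $L$ and the $t_j$ lie in $F'$.

Send the $s_i$ and $t_j$ to the standard generators of $\mathbb Z^{r'}[\mathbb Z^d]\rtimes M_d$. The image of $F'$ lies in the abelian group $\mathbb Z^{r'}[\mathbb Z^d]\times M_d'$, so this homomorphism factors through $F_1/F''$. Conversely, the $s_i$ generate a metabelian subgroup of $F_1/F''$, and the $t_j$ lie in the $\mathbb Z[L]$-module $F'/F''$. This gives a homomorphism in the opposite direction. The two maps are mutually inverse on generators, and $F_1/F''$ has finite index in $M_d$. ∎

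### 3.2. Cartier operators

For $j\in\{0,\dots,p-1\}^m$, the Cartier operator $\Lambda_j$ on $\mathbb F_p[x_1,\dots,x_m]$ is given by
$$\Lambda_j\Bigl(\sum_uc_ux^u\Bigr):=\sum_uc_{pu+j}\,x^u .$$
It satisfies
$$\Lambda_j(gh^p)=\Lambda_j(g)\,h,\qquad |g|=\sum_j|\Lambda_j(g)|. \tag{3.1}$$
Finite orbits under these operators are the standard source of automata in Christol's theorem [Ch] and its multivariate forms (see [AB, Section 6]). Counts such as (1.2) go back to Willson [Wi] and to Amdeberhan and Stanley [AS]. We include the short argument.

We use a standard consequence of Perron–Frobenius theory (see [CLR]). In a finite directed multigraph, the number of paths of length $k$ from a given vertex is either eventually zero or $\asymp k^\kappa\lambda^k$. Here $\lambda\ge1$ is the largest spectral radius of an accessible strongly connected component. The integer $\kappa+1$ is the largest number of components of spectral radius $\lambda$ met by one path from that vertex.

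**Proposition 3.3.** *For every nonzero $f\in\mathbb F_p[x_1,\dots,x_m]$, the estimate (1.2) holds with an algebraic integer $\lambda(f)\ge1$ and an integer $\kappa(f)\ge0$. Both can be computed from $f$.*

*Proof.* Suppose $f$ has degree at most $D$ in each variable. The finite set $V$ of polynomials with this property is stable under the maps $T_j(g):=\Lambda_j(gf^{p-1})$. By (3.1),
$$\bigl|g\,f^{\,p^k-1}\bigr|=\sum_j\bigl|T_j(g)\,f^{\,p^{k-1}-1}\bigr|,\qquad\text{so}\qquad\bigl|f^{\,p^k-1}\bigr|=\sum_{j_1,\dots,j_k}\bigl|T_{j_k}\cdots T_{j_1}(1)\bigr| .$$
Form a multigraph on $V\setminus\{0\}$, with an edge $g\to T_j(g)$ for each $j$ such that $T_j(g)\ne0$. Each vertex has between $1$ and $(D+1)^m$ terms. The last sum is therefore comparable to the number of paths of length $k$ from the vertex $1$. It is never zero, and the result follows. ∎

## 4. Proof of the main theorem

We first reduce to a counting problem over $\mathbb F_p$. For a nonzero vector $\Phi\in\mathbb F_p[\mathbb Z^d]^r$, set
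$$D_\Phi(n):=\max\{|P| : P\in\mathbb F_p[\mathbb Z^d],\ \tau(P\Phi)\le n\}.$$
This is finite, because $P\mapsto P\Phi$ is injective. Fix a surjection $\theta:A\to\mathbb F_p$, and apply it coefficientwise.

**Lemma 4.1.** *The module $N:=\{v\in A^r[\mathbb Z^d]:\theta(v)\in\mathbb F_p[\mathbb Z^d]\,\Phi\}$ satisfies $\delta_N\simeq D_\Phi$.*

*Proof.* Let $w_0$ be a lift of $\Phi$ with the same support. Let $w_1,\dots,w_s$ be generators of $E_0:=\ker(A^r\to\mathbb F_p^r)$, placed at the origin. Then $w_0,\dots,w_s$ generate $N$.

Suppose $\tau(P\Phi)\le n$. Lift $P\Phi$ to an element $v\in N$ with the same support and bounded coefficients, so that $\ell(v)\le Cn$. In any expression $v=\sum_jP_jw_j$, the polynomial $P_0$ reduces to $P$ modulo $p$. Hence $\ell_N(v)\ge|P|$, and $D_\Phi(n)\le\delta_N(Cn)$.

Conversely, let $v\in N$ with $\ell(v)\le n$, and write $\theta(v)=P\Phi$. Then $|P|\le D_\Phi(n)$. Let $P_0$ be the lift of $P$ with coefficients in $\{0,\dots,p-1\}$. The element $v-P_0w_0$ takes its values in $E_0$, which is undistorted in $A^r$. We can thus write $v=\sum_{j\ge0}P_jw_j$ with
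$$\sum_j\|P_j\|\le C(n+|P|),$$
where $P_1,\dots,P_s$ are supported on $\operatorname{supp}(v-P_0w_0)$.

It remains to connect the supports. Choose an integer $c\ge1$ such that $\operatorname{supp}\Phi$ lies in the ball of radius $c$ about $0$. Divide $\operatorname{supp}P$ into clusters, by joining points at distance at most $2c$. Let $P_Y$ be the restriction of $P$ to a cluster $Y$. The vectors $P_Y\Phi$ are nonzero and have disjoint supports. Hence every cluster has a point within distance $c$ of $\operatorname{supp}(P\Phi)\subseteq\operatorname{supp}v$.

Take a connected set realizing $\tau(v)$, and add the balls of radius $c$ about the points of $\operatorname{supp}P$. The resulting set is connected, has at most $n+C|P|$ elements, and supports every $P_j$. Therefore $\delta_N(n)\le C(n+D_\Phi(n))$. ∎

The next lemma bounds the size of an exact quotient by $f$.

**Lemma 4.2.** *Let $f,P\in\mathbb F_p[\mathbb Z^m]$ with $f\neq0$. Suppose that $fP$ is supported in $[-n,n]^m$, and let $q>2n$ be a power of $p$. Then*
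$$|P|\le|f^{\,q-1}|\cdot|fP| .$$

*Proof.* We may assume $P\ne0$. In each variable, the difference between the largest and smallest exponent is additive under multiplication. For $P$ this difference is therefore at most $2n<q$. It follows that the translates of $\operatorname{supp}P$ by distinct elements of $q\mathbb Z^m$ are disjoint. Since $f^q=f(x_1^q,\dots,x_m^q)$, there is no cancellation in the product $f^qP$. Thus
$$|P|\le|f|\cdot|P|=|f^qP|=|f^{\,q-1}\cdot fP|\le|f^{\,q-1}|\cdot|fP| .\qquad∎$$

The rational part of the exponent comes from the Loomis–Whitney inequality [LW], in the following form (see also [CGFS]). For $I\subseteq\{1,\dots,a\}$, let $\pi_I$ be the projection of $\mathbb Z^a$ onto the coordinates in $I$. Then every finite set $S\subset\mathbb Z^a$ satisfies
$$(\#S)^{\binom{a-1}{b-1}}\le\prod_{\#I=b}\#\pi_I(S). \tag{4.1}$$
For $\#I=b$ we set $\partial_I:=\prod_{i\notin I}(1-z_i)$.

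**Lemma 4.3.** *Every $W\in\mathbb F_p[z_1^{\pm1},\dots,z_a^{\pm1}]$ satisfies $|W|\le\max_{\#I=b}|\partial_IW|^{a/b}$.*

*Proof.* Multiplication by $\partial_I$ acts separately, and injectively, on the part of $W$ lying in each fibre of $\pi_I$. Hence $\#\pi_I(\operatorname{supp}W)\le|\partial_IW|$. Apply (4.1), and note that $\binom ab/\binom{a-1}{b-1}=a/b$. ∎

*Proof of Theorem 1.3.* If $d'\le d$, then $G_{d'}$ is a retract of $G_d$, so it is undistorted. If $m+a=1$, the required distortion is $n$ and we take $H=G_d$. We may thus assume $d=m+a\ge2$.

Use the variables $x_1,\dots,x_m,z_1,\dots,z_a$, and set
$$\Phi:=(f\,\partial_I)_{\#I=b}.$$
We apply Lemma 4.1 and Proposition 3.2, taking $A=\mathbb Z$ in the case of $M_d$. It is then enough to prove that
$$D_\Phi(n)\simeq n^{a/b+\log_p\lambda(f)}(\log n)^{\kappa(f)}. \tag{4.2}$$
Given $n$, let $q$ be the least power of $p$ exceeding $2n$.

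*Upper bound.* Suppose $\tau(P\Phi)\le n$, and write $fP=\sum_ux^uW_u(z)$. Let $n_u$ be the number of points of $\operatorname{supp}(P\Phi)$ whose $x$-exponent is $u$. Then $\sum_un_u\le n$, and $|\partial_IW_u|\le n_u$ for all $I$. Since $a/b\ge1$, Lemma 4.3 gives
$$|fP|\le\sum_un_u^{a/b}\le n^{a/b}.$$
Moreover, $W_u\ne0$ implies $n_u\ne0$, and hence $u\in[-n,n]^m$. We may therefore apply Lemma 4.2 to the coefficient in $P$ of each monomial in $z$. Summing over these monomials, we obtain
$$D_\Phi(n)\le|f^{\,q-1}|\,n^{a/b}. \tag{4.3}$$

*Lower bound.* Let $L:=\lfloor n^{1/b}\rfloor$ and
$$P:=f^{\,q-1}\prod_{i=1}^a(1+z_i+\dots+z_i^{L-1}).$$
The component of $P\Phi$ indexed by $I$ is
$$f(x_1^q,\dots,x_m^q)\prod_{i\notin I}(1-z_i^L)\prod_{i\in I}(1+z_i+\dots+z_i^{L-1}).$$
So $\operatorname{supp}(P\Phi)$ is a union of boundedly many boxes. Each has $L^b\le n$ points and lies within distance $Cn$ of the origin. Hence $\tau(P\Phi)\le Cn$, and
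$$D_\Phi(Cn)\ge|P|=|f^{\,q-1}|\,L^a\ge2^{-a}\,|f^{\,q-1}|\,n^{a/b}. \tag{4.4}$$

Since $q\asymp n$, the estimates (4.3), (4.4) and (1.2) give (4.2). ∎

Take $A=\mathbb Z$, $p=2$, $f=1+x+y$ and $a=b=1$. Then $N$ is the ideal $(2,\,1+x+y)$, and $N\rtimes\mathbb Z^3$ is the subgroup (1.1).

## 5. Distortion in rank two

In this section $R=\mathbb Z[x^{\pm1},y^{\pm1}]$.

### 5.1. Infinite lamp groups

In [DO], distortion is produced by polynomials with roots on the unit circle. We use such a polynomial in both directions at once. Let
$$g(X):=2-3X+2X^2 .$$
Its roots are $\exp(\pm i\omega)$, where $\cos\omega=3/4$.

**Lemma 5.1.** *Let $U\in\mathbb Z[X^{\pm1}]$ be nonzero and let $V=gU$. The coefficients of $U$ are at most $C\|V\|$ in absolute value. Every point of $\operatorname{supp}U$ lies within distance $\log_2(C\|V\|)$ of $\operatorname{supp}V$.*

*Proof.* The poles of $1/g$ are simple and lie on the unit circle, so its Taylor coefficients are bounded. Since $U=V/g$ as a Laurent series, the first assertion follows.

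If $V(k+1)=0$, then $3U(k)=2\bigl(U(k+1)+U(k-1)\bigr)$. By induction on $j$, if $V$ vanishes on $[k-j,k+j]$, then $2^j$ divides $U(k)$. When $U(k)\neq0$, this forces $2^j\le C\|V\|$. ∎

**Proposition 5.2.** *Let $N\subset R^2$ be generated by $w:=(g(x),g(y))$. Then*
$$n^{3/2}\preceq\delta_N(n)\preceq n^{3/2}(\log n)^{1/2}.$$

*Proof.* The module $N$ is free on $w$, so $\ell_N(Pw)=\ell(P)$.

For the lower bound, let $\eta(i,j):=\max(0,L-|i|-|j|)$ and
$$P(i,j):=\bigl\lfloor\eta(i,j)\cos\bigl(\omega(i+j)\bigr)\bigr\rfloor .$$
The array $\cos(\omega(i+j))$ is annihilated by $g(x)$ and by $g(y)$, and $\eta$ is $1$-Lipschitz. Hence $Pw$ has bounded coefficients. It is supported in the ball of radius $L+2$, so $\ell(Pw)\le CL^2$.

Since $\sin\omega\ne0$, the larger of $|\cos\omega k|$ and $|\cos\omega(k+1)|$ is bounded below by a positive constant. Thus $\|P\|\ge L^3/C$ for large $L$, which gives the lower bound.

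For the upper bound, suppose $\ell(Pw)\le n$ with $n\ge2$. Let $r_j$ be the $\ell^1$-norm of row $j$ of $g(x)P$, and let $c_i$ be that of column $i$ of $g(y)P$. By Lemma 5.1 we have $P(i,j)^2\le Cr_jc_i$. Therefore
$$\sum_{i,j}P(i,j)^2\le Cn^2 .$$
By the same lemma, each point of $\operatorname{supp}P$ is joined to $\operatorname{supp}(Pw)$ by a horizontal segment of length at most $C\log n$. Hence $|P|\le\tau(P)\le Cn\log n$. The Cauchy–Schwarz inequality now gives $\|P\|\le Cn\,(n\log n)^{1/2}$. ∎

### 5.2. Finite lamp groups

**Proposition 5.3.** *If $A$ is finite abelian, then every finitely generated subgroup $H$ of $G=A\wr\mathbb Z^2$ has distortion $\simeq n$ or $\simeq n^2$.*

We begin with some reductions. Let $L$ be the image of $H$ in $\mathbb Z^2$. If $L=0$, then $H$ is finite.

If $L$ has rank one, the lamps of all elements of $H$ lie on a fixed finite union of cosets of $L$. So $H$ is contained in a subgroup isomorphic to $A^k\wr\mathbb Z$. This subgroup is undistorted, since $A$ is finite and a ball of radius $n$ contains $O(n)$ points of these cosets. Theorem 1.1 then shows that $H$ is undistorted.

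If $L$ has rank two, we replace $G$ by the preimage of $L$, which has finite index. We then embed the lamp group in some $(\mathbb Z/e\mathbb Z)^r$ with $e\ge2$. By Lemma 3.1 this changes word lengths only by bounded factors. Writing $\bar R:=R/eR$, we may thus assume that
$$G=\bar R^{\,r}\rtimes\mathbb Z^2\quad\text{and}\quad H\text{ maps onto }\mathbb Z^2 .$$

Choose generators $h_j=(v_j,u_j)$ of $H$, for $1\le j\le s$, such that $u_1,u_2$ is the standard basis of $\mathbb Z^2$. Write $\mathbf x^u$ for the monomial with exponent $u$. The map
$$\mu:G\to\bar R^{\,r+1},\qquad\mu(v,u):=(v,\ \mathbf x^u-1),$$
is injective. It satisfies $\mu(hh')=\mu(h)+\mathbf x^u\mu(h')$ for $h=(v,u)$. Define
$$\varphi:\bar R^{\,s}\to\bar R^{\,r+1},\qquad\varphi(P):=\sum_jP_j\,\mu(h_j).$$

The following lemma adapts the description of words by flows and Euler trails in [DLS]. The lifting of modular flows in its proof goes back to Tutte.

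**Lemma 5.4.** *Every $h\in H$ satisfies $\mu(h)=\varphi(P)$ for some $P$ with $|P|\le|h|_H$. Conversely, if $h\in G$ and $\mu(h)=\varphi(P)$, then $h\in H$ and $|h|_H\le C\tau(P)$.*

*Proof.* Consider the directed multigraph on $\mathbb Z^2$ with an edge $u\to u+u_j$ labelled $h_j$, for all $u$ and $j$. Elements $P\in\bar R^s$ are its $1$-chains modulo $e$, and the last coordinate of $\varphi(P)$ is the boundary of $P$. A word representing $h$ traces a path from $0$ whose chain $P$ satisfies $\varphi(P)=\mu(h)$. This proves the first assertion.

Now let $h=(v,u)$ satisfy $\mu(h)=\varphi(P)$, and let $X$ be a connected set realizing $\tau(P)$. The $s\tau(P)$ edges starting in $X$ form a connected graph $\mathcal X$ that carries $P$. Its vertices include $0$ and $u$.

Let $\gamma$ be the chain of a simple path from $0$ to $u$ in $\mathcal X$, and let $P'$ be an integer lift of $P$ on $\mathcal X$. The real chain $(P'-\gamma)/e$ has integer boundary. Incidence matrices are totally unimodular [Sc, Chapter 19]. Hence there is an integer chain $Y$ on $\mathcal X$ with the same boundary, which differs from $(P'-\gamma)/e$ by at most $1$ on each edge. The chain $P'':=P'-eY$ lifts $P$, has the same boundary as $\gamma$, and has coefficients at most $e+1$ in absolute value.

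Replace each edge of $\mathcal X$ by as many copies as the absolute value of its coefficient in $P''$, oriented according to the sign. Add one further copy in each direction. The resulting directed graph is connected and has an Euler trail from $0$ to $u$. This trail spells a word of length at most $(e+3)s\tau(P)$ whose chain modulo $e$ is $P$. Since $\mu$ is injective, the word represents $h$. ∎

*Proof of Proposition 5.3.* Let $M$ be the cokernel of $\varphi$.

**Step 1. The distortion is at most quadratic.** Filter $\bar R$ by giving $x^iy^j$ the degree $|i|+|j|$. The associated graded ring is Noetherian. So there are finitely many elements of $\operatorname{im}\varphi$ whose leading forms generate all leading forms of elements of $\operatorname{im}\varphi$.

By induction on the degree, an element of $\operatorname{im}\varphi$ of degree at most $n$ equals $\varphi(P)$ for some $P$ of degree at most $n+C$. Such a $P$ has $\tau(P)\le Cn^2$. Lemma 5.4 gives $\Delta_H^G\preceq n^2$.

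**Step 2. If $\operatorname{Ext}^1_{\bar R}(M,\bar R)\ne0$, the distortion is at least quadratic.** The assumption provides a row vector $\chi\in\bar R^s$ that vanishes on $\ker\varphi$ but does not lie in the module $W$ spanned by the rows of $\varphi$.

Finitely generated $\bar R$-modules are residually finite, by Krull's intersection theorem and the finiteness of the residue fields. Hence there is an additive map $\psi:\bar R^s/W\to\mathbb Z/e\mathbb Z$ that factors through a finite quotient module and satisfies $\psi(\chi)\ne0$.

Let $\varepsilon_1,\dots,\varepsilon_s$ be the standard row vectors. Define a doubly periodic array $c:\mathbb Z^2\to(\mathbb Z/e\mathbb Z)^s$ by $c_j(u):=\psi(\mathbf x^{-u}\varepsilon_j)$. Any row vector $\xi$ acts on $c$ by convolution, and $(\xi c)(u)=\psi(\mathbf x^{-u}\xi)$. Thus $\varphi(c)=0$, whereas $\chi c$ is doubly periodic and nonzero.

Let $P_n$ be the restriction of $c$ to the square $[0,n]^2$. Then $\varphi(P_n)$ is supported in a neighbourhood $X_n$ of bounded width of the boundary of the square. The set $X_n$ is connected, contains $0$, and has $O(n)$ points.

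The last coordinate of $\varphi(P_n)$ has coefficient sum zero. It is therefore the boundary of a chain $Q_n$ supported in $X_n$. Hence $\varphi(P_n-Q_n)=\mu(h)$ for an element $h=(v,0)$ of $G$. We have $h\in H$ by Lemma 5.4, and $|h|_G\le Cn$ by Lemma 3.1.

If $\varphi(P)=\mu(h)$, then $\chi P=\chi(P_n-Q_n)$. The right side agrees with $\chi c$ on all but $O(n)$ points of the square. So it has at least $n^2/C$ terms when $n$ is large. Since $|\chi P|\le C|P|$, Lemma 5.4 gives $|h|_H\ge n^2/C$.

**Step 3. If $\operatorname{Ext}^1_{\bar R}(M,\bar R)=0$, then $H$ is undistorted.** By Rees's change of rings isomorphism [BH, Lemma 3.1.16],
$$\operatorname{Ext}^2_R(M,R)\cong\operatorname{Ext}^1_{\bar R}(M,\bar R)=0 .$$
The ring $R$ is regular, and all its maximal ideals have height three. Let $M_0$ be the largest finite submodule of $M$. Then $\operatorname{Ext}^1_R(M_0,R)=0$, and hence $\operatorname{Ext}^2_R(M/M_0,R)=0$.

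No maximal ideal is associated to $M/M_0$. By the Auslander–Buchsbaum formula, its projective dimension is at most two. The vanishing of $\operatorname{Ext}^2$ then shows that it is at most one. Thus
$$S:=\ker\bigl(R^{r+1}\to M/M_0\bigr)$$
is projective.

Choose finitely many $w_i\in S$ and $\sigma_i\in\operatorname{Hom}_R(S,R)$ such that $v=\sum_i\sigma_i(v)w_i$ for all $v\in S$. Since $S\supseteq eR^{r+1}$, the map $v\mapsto\sigma_i(ev)$ is an $R$-linear form on all of $R^{r+1}$. For $v\in S$ we have $\sigma_i(v)=\sigma_i(ev)/e$. So $\sigma_i(v)$ is supported within bounded distance of $\operatorname{supp}v$.

Let $h\in H$ with $|h|_G\le n$. Then $\mu(h)$ is supported in a connected set of at most $n+1$ points containing $0$. Lift $\mu(h)$ to an element of $S$ with the same support, expand it as above, and reduce modulo $e$. We obtain
$$\mu(h)=\sum_iF_i\,\bar w_i,$$
where all the $F_i\in\bar R$ are supported in a connected set $X\ni0$ with at most $Cn$ points.

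Choose $T\ge1$ such that $x^T$ and $y^T$ act trivially on $M_0$. The elements $(x^T-1)\bar w_i$ and $(y^T-1)\bar w_i$ then lie in $\operatorname{im}\varphi$, and we fix preimages for them.

Tile $\mathbb Z^2$ by translates of $[0,T)^2$. The tiles meeting $X$ form a connected family. Moving each monomial through this family to the tile at the origin, we can write
$$F_i=F_i^0+(x^T-1)F_i'+(y^T-1)F_i''.$$
Here $F_i^0$ is supported in $[0,T)^2$, while $F_i'$ and $F_i''$ are supported on the tiles meeting $X$. The element $\sum_iF_i^0\bar w_i$ lies in $\operatorname{im}\varphi$ and belongs to a finite set independent of $h$.

It follows that $\mu(h)=\varphi(P)$ for some $P$ supported within bounded distance of $X$. Hence $\tau(P)\le Cn$, and Lemma 5.4 gives $|h|_H\le Cn$. ∎

*Proof of Theorem 1.4.* Theorem 1.1 and Proposition 5.3 show that (ii) implies (i), and they give the statement about finite $A$.

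If $d\ge3$, property (i) fails for $A\wr\mathbb Z^d$ and for $M_d$ by Theorem 1.2, since $A$ has a quotient of prime order.

By Propositions 5.2 and 3.2, both $\mathbb Z\wr\mathbb Z^2$ and $M_2$ have a subgroup whose distortion lies between $n^{3/2}$ and $n^{3/2}(\log n)^{1/2}$. Such a function is not equivalent to an integer power. If $A$ is infinite, then $\mathbb Z\wr\mathbb Z^2$ is a retract of $A\wr\mathbb Z^2$, so (i) fails there too. Finally, $M_1=\mathbb Z$ satisfies (i). ∎

## 6. Concluding remarks

We have not described all distortion functions in $A\wr\mathbb Z^d$ or $M_d$. The exponents in Theorem 1.3 are logarithms to base $p$ of algebraic numbers, so each is rational or transcendental. We do not know whether an algebraic irrational exponent can occur.

For finite lamp groups, Proposition 5.3 shows that three is the least rank in which an irrational exponent appears. For $\mathbb Z\wr\mathbb Z^2$ and $M_2$ we have shown that distortion need not be an integer power, but we do not know whether an irrational exponent occurs.

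None of the ambient groups in our examples is finitely presented. It would be interesting to know whether a finitely presented metabelian group can have Dehn function $n^\alpha$ with $\alpha$ irrational.
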